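\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The Transition Probability of the Multi-Species $q$-TAZRP\\ with Inhomogeneous Jump Rates on a Ring,\\ and the Completeness of Its Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
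\maketitle

\begin{abstract}
We consider the $q$-deformed totally asymmetric zero range process ($q$-TAZRP) on a ring, with site-dependent jump rates and any number of species. We find its transition probability from an arbitrary initial state, jointly with the winding numbers, as an $n$-fold contour integral and as a finite sum of residues at Bethe roots. The Bethe equations are $n$ equations in $n$ unknowns, with no nesting. We prove that the Bethe ansatz is complete for all positive rates: for distinguishable particles, the generator is multiplication by the energy on the algebra defined by these equations. It is diagonalizable for generic rates, but not for all. The formula of Wang and Waugh for one species on $\Z$ is recovered as a special case.
\end{abstract}

\section{Introduction}

Zero range processes go back to Spitzer \cite{Spitzer}. The $q$-TAZRP, or $q$-boson system, of Sasamoto and Wadati \cite{SW} is one that can be treated by the Bethe ansatz. Korhonen and Lee \cite{KL} found its transition probability on $\Z$, and Wang and Waugh \cite{WW} extended their formula to rates that depend on the site. Distributions of a tagged particle were then derived in \cite{LW}. The underlying Plancherel theory is developed in \cite{BCPS} and, with inhomogeneities, in \cite{BP}.

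The theorem of \cite{WW} has since been extended in two directions. The first allows several species, in the model introduced by Takeyama \cite{Takeyama}. Kuan \cite{Kuan} found its transition probability on $\Z$ for $q$-exchangeable initial data, and Borodin and Wheeler \cite{BW} constructed the spectral theory of coloured vertex models on the line, of which this model is a degeneration. The second replaces $\Z$ by a ring. Liu, Saenz and Wang \cite{LSW} expressed the transition probability of one species on an inhomogeneous ring as a sum of integrals over the affine Weyl group. Their formula bypasses the Bethe equations, and they name as an open problem the expansion of a deterministic state in Bethe eigenfunctions, since these were not known to be complete. For several species on an inhomogeneous ring, the exact results that we know of concern the stationary measure \cite{AMM,ANP}.

In this paper we take both steps at once, and we solve the problem of \cite{LSW} for the $q$-TAZRP, with any number of species and any rates. Completeness has been proved for homogeneous single-species $q$-boson models by van Diejen \cite{vD} and Korff \cite{Korff}; see also the norm formula in \cite{vD26}. For the exclusion process on a ring, solutions of the Bethe equations are counted in \cite{BDS,Iwao}, and a spectral expansion of the PushASEP is given in \cite{LS}. Our generator is not self-adjoint, and for some rates it has Jordan blocks. A statement valid for all rates must therefore take multiple Bethe roots into account. We use the formulation of Mukhin, Tarasov and Varchenko for the XXX chain \cite{MTV}, in which the state space is identified with the algebra of functions on the solutions.

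Several of our tools come from elsewhere. The use of Hecke operators for the multi-species model is due to \cite{Takeyama}, and our polynomials $f_X$ are a form of the nonsymmetric Hall--Littlewood functions of \cite{BW}. Cherednik operators at critical level were applied to periodic Bose gases in \cite{EOS,vDE}, and Lemma~\ref{lem:centre} is a form of Oblomkov's description of the centre of that algebra \cite{Obl}. Our Bethe equations prescribe the values of the classical Ruijsenaars--Schneider Hamiltonians. The idea that such equations can replace the nested Bethe ansatz is the quantum-classical duality of \cite{GZZ,BLZZ} for spin chains.

\subsection{Description of the multi-species $q$-TAZRP on a ring}

Fix $q\in(0,1)$, integers $n,L\ge1$, and rates $b_0,\dots,b_{L-1}>0$. A state is a vector $X=(x_1,\dots,x_n)$ in $\Omega=\{0,\dots,L-1\}^n$, where $x_i$ is the position of particle $i$. Let
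\[
m_i(X)=\#\{j<i: x_j=x_i\},
\]
and let $X^{i,\pm}$ be the state obtained by changing $x_i$ by $\pm1$ modulo $L$. The process jumps from $X$ to $X^{i,+}$ at rate $b_{x_i}q^{m_i(X)}$.

Here every particle is a species of its own. The general model is obtained by splitting $\{1,\dots,n\}$ into intervals and forgetting the labels within each interval. Indeed, if a site $x$ holds $k$ particles of one species and $m$ particles of earlier species, then one of the $k$ leaves at rate $b_xq^m[k]_q$, where $[k]_q=(1-q^k)/(1-q)$. A single interval gives the dynamics of \cite{WW}.

Let $N_i(t)$ count the jumps of particle $i$ from $L-1$ to $0$ up to time $t$. For $z=(z_1,\dots,z_n)\in\C^n$ we study
\[
P^z_Y(X;t)=\mathbb{E}_Y\Big[\mathbf{1}_{X(t)=X}\prod_{i=1}^n z_i^{N_i(t)}\Big].
\]
This is the entry $e^{tH}(Y,X)$, where
\begin{equation}\label{eq:H}
(H\psi)(Y)=\sum_{i=1}^n b_{y_i}q^{m_i(Y)}\Big(z_i^{\mathbf{1}\{y_i=L-1\}}\psi(Y^{i,+})-\psi(Y)\Big).
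\end{equation}
At $z=(1,\dots,1)$ it is the transition probability on the ring. Its Taylor coefficients in $z$ give the joint law of the positions and winding numbers. At $z=0$ it is the transition probability on $\Z$, since any two states on $\Z$ lie in $\Omega$ after a shift, for $L$ large enough.

\subsection{Main results}

Let $\cP=\C[w_1,\dots,w_n]$, and let $\Lambda=\C[e_1,\dots,e_n]$ be the ring of symmetric polynomials, the $e_k$ being the elementary ones. Write $\Delta=\prod_{i<j}(w_i-w_j)$ and
\[
\phi_x(w)=\prod_{k=0}^{x-1}\Big(1-\frac{w}{b_k}\Big),\qquad \phi=\phi_L,\qquad \zeta_i=q^{i-1}z_i .
\]
With $s_i$ the transposition $(i,i+1)$ and $\partial_i=(w_i-w_{i+1})^{-1}(1-s_i)$, define operators on $\cP$ by
\begin{gather*}
T_i=1+(q^{-1}w_{i+1}-w_i)\partial_i,\qquad T_i^{-1}=1+(w_{i+1}-qw_i)\partial_i,\\
(\omega f)(w_1,\dots,w_n)=\phi(w_1)f(w_2,\dots,w_n,w_1),\\
Z_i=q^{i-1}T_{i-1}\cdots T_1\,\omega\,T_{n-1}^{-1}\cdots T_i^{-1},\qquad
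\Theta=\prod_{i<j}(Z_i-\zeta_j).
\end{gather*}
The $Z_i$ commute with each other. For $X\in\{0,\dots,L\}^n$ let $f_X\in\cP$ be determined by
\begin{equation}\label{eq:f}
f_X=\prod_{j=1}^n\phi_{x_j}(w_j)\quad\text{if }x_1\ge\dots\ge x_n,\qquad f_{s_iX}=T_if_X\quad\text{if }x_i\ge x_{i+1}.
\end{equation}
A bar over a polynomial means that the rates are taken in the reverse order $b_{L-1},\dots,b_0$. This reversal does not change $\phi$ or the $Z_i$. For $X\in\Omega$ let $\bar X=(L-1-x_n,\dots,L-1-x_1)$, $\iota(X)=\#\{j<i:x_j<x_i\}$, and
\[
h_X=q^{\binom n2+\iota(X)}\Big(\prod_{k=1}^n\frac{-1}{b_{x_k}}\Big)\bar f_{\bar X}.
\]
Let $\cA=\sum_{\sigma\in S_n}\sgn(\sigma)\sigma$. We define a $\Lambda$-valued pairing and a matrix $K$ with entries in $\Lambda$ by
\[
\langle h,f\rangle=\Delta^{-1}\cA\big[h(w_n,\dots,w_1)f(w_1,\dots,w_n)\big],\qquad K(Y,X)=\langle h_X,\Theta f_Y\rangle .
\]
Finally, for $1\le k\le n$ define the symmetric polynomials
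\begin{equation}\label{eq:D}
D_k=q^{\binom k2}\sum_{|I|=k}\ \prod_{i\in I}\phi(w_i)\prod_{i\in I,\ j\notin I}\frac{w_i-qw_j}{w_i-w_j},\qquad E_k=D_k-e_k(\zeta_1,\dots,\zeta_n),
\end{equation}
where $I$ runs over subsets of $\{1,\dots,n\}$. The \emph{Bethe equations} are $E_1=\dots=E_n=0$. A \emph{Bethe root} is an unordered $n$-tuple $w$ that solves them, regarded as a point with coordinates $e_1,\dots,e_n$. Let
\[
\cI=(E_1,\dots,E_n)\subset\Lambda,\qquad \cO=\Lambda/\cI .
\]
We shall see that $\dim\cO=L^n=|\Omega|$. Thus $\cO$ is a product of local algebras $\cO_w$, one for each Bethe root. The \emph{multiplicity} of $w$ is $\dim\cO_w$, and $w$ is \emph{simple} if this is $1$.

Every differential in a contour integral below includes the factor $1/(2\pi\sqrt{-1})$. For an entire symmetric function $F$ put
\[
\cR(F)=\oint_{|w_1|=R_1}\!\cdots\oint_{|w_n|=R_n}\frac{F\,\Delta}{E_1\cdots E_n}\,dw_1\cdots dw_n,
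\]
where $R_1/R_2,\dots,R_{n-1}/R_n$ and $R_n$ are all sufficiently large.

\begin{Theorem}\label{thm:main}
For all positive rates, all $z\in\C^n$ and all $X,Y\in\Omega$,
\begin{equation}\label{eq:main}
P^z_Y(X;t)=\cR\big(K(Y,X)e^{-te_1}\big)=\sum_{\text{Bethe roots }w}\ \Res_w\frac{K(Y,X)\,e^{-te_1}\,de_1\cdots de_n}{E_1\cdots E_n}.
\end{equation}
Here $\Res_w$ is the Grothendieck residue. A simple root contributes $K(Y,X)e^{-te_1}/J$ evaluated at $w$, where $J=\det(\partial D_k/\partial e_l)$.
\end{Theorem}

Since $K\Delta$ is a sum over $S_n$, the middle expression is a sum of $n!$ $n$-fold integrals, as in \cite{WW}. The next theorem shows that the last expression is the spectral decomposition. For $F\in\cO$ let $\varrho(F)$ be the matrix $\cR(FK)$.

\begin{Theorem}\label{thm:complete}
Suppose that $\zeta_1,\dots,\zeta_n$ are distinct. This holds whenever all $|z_i|=1$, and in particular for the Markov generator.
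\begin{enumerate}
\item[(a)] For all positive rates, $\varrho$ is a representation of $\cO$ isomorphic to the regular one, and $\varrho(e_1)=-H$. Hence $H$ has the Jordan form of multiplication by $-e_1$ on $\cO$, and
\[
\det(\lambda-H)=\prod_w(\lambda+w_1+\dots+w_n)^{\dim\cO_w}.
\]
\item[(b)] For all positive rates and every Bethe root $w$, the value $K(w)$ of $K$ at $w$ has rank exactly one. Up to scalars, its nonzero columns and rows are the only right and left joint eigenvectors of the matrices $\varrho(F)$ with eigenvalues $F(w)$.
\item[(c)] For fixed $q$ and $z$, and for rates outside the zero set of a nonzero polynomial, there are $L^n$ Bethe roots, all simple. In that case $H$ is diagonalizable, the matrices $K(w)/J(w)$ are its rank one eigenprojections, and $\tr K(w)=J(w)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Neither restriction can be removed. Section~\ref{sec:one} gives positive rates for which the Markov generator is not diagonalizable. Section~\ref{sec:two} shows that (a) can fail when two $\zeta_i$ coincide.
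\end{Remark}

\begin{Corollary}\label{cor:species}
Split the labels into intervals (species), and let $z_i$ depend only on the species of $i$. The weighted transition probability of the multi-species process is the sum of \eqref{eq:main} over the labellings $X$ of the final state, for any one labelling $Y$ of the initial state. If the $\zeta_i$ are distinct, its generator is similar to multiplication by $-e_1$ on a quotient algebra of $\cO$. In particular, it is diagonalizable for generic rates.
\end{Corollary}

For one species the answer takes a simpler form, in terms of the classical Bethe equations. Let all $z_i$ equal one number $z$. The states are $\W=\{X\in\Omega:x_1\ge\dots\ge x_n\}$. Let $\eta_x(X)$ be the number of particles at $x$, let $W(X)=\prod_x[\eta_x(X)]_q!$, and put
\begin{gather*}
\Phi_X=\sum_{\sigma\in S_n}\sigma\Big(\prod_{i<j}\frac{w_i-qw_j}{w_i-w_j}\prod_{j=1}^n\phi_{x_j}(w_j)\Big),\\
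\beta_j=\phi(w_j)\prod_{i\ne j}(w_j-qw_i)-z\prod_{i\ne j}(qw_j-w_i),\qquad
r_k=\sum_{j=1}^n\frac{w_j^k\,\beta_j}{\prod_{i\ne j}(w_j-w_i)}\in\Lambda .
\end{gather*}
When the $w_j$ are distinct, $r_0=\dots=r_{n-1}=0$ is equivalent to $\beta_1=\dots=\beta_n=0$.

\begin{Theorem}\label{thm:single}
For all positive rates, all $z\in\C$ and $X,Y\in\W$, the weighted transition probability of the single-species process is
\begin{equation}\label{eq:single}
\frac{1}{n!\,W(X)}\Big(\prod_{k=1}^n\frac{-1}{b_{x_k}}\Big)\oint\cdots\oint\Phi_Y\,\bar\Phi_{\bar X}\,\frac{\prod_{i\ne j}(w_i-w_j)}{\beta_1\cdots\beta_n}\,e^{-te_1}\,dw_1\cdots dw_n,
\end{equation}
where all contours are the same large circle. The $\Phi_X$ with $X\in\W$ form a basis of $\Lambda/(r_0,\dots,r_{n-1})$, and in this basis multiplication by $-e_1$ is the generator. At $z=0$, \eqref{eq:single} is the formula of \cite[Theorem~1.1]{WW}.
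\end{Theorem}

\subsection*{Organization of the paper}

Sections~\ref{sec:one} and~\ref{sec:two} illustrate the construction for one and two particles and contain the two counterexamples. Theorem~\ref{thm:main} is proved in Section~\ref{sec:n}. The main difficulty there is the initial condition. We show that the value of the formula at $t=0$ commutes with $H$, so that it is enough to compute one of its rows. Section~\ref{sec:complete} proves Theorem~\ref{thm:complete} and Corollary~\ref{cor:species}, and Section~\ref{sec:single} proves Theorem~\ref{thm:single}.

\section{One particle case}\label{sec:one}

For $n=1$ we have $f_y=\phi_y$, $h_x=-\phi/(b_x\phi_{x+1})$, $\Theta=1$ and $E_1=\phi-z$. The identity
\begin{equation}\label{eq:newton}
-w\,\phi_y=b_y(\phi_{y+1}-\phi_y)
\end{equation}
says that $H$ is multiplication by $-w$ on $\C[w]/(\phi-z)$, in the basis $\phi_0,\dots,\phi_{L-1}$. If $y\le x$, expansion at infinity gives $\cR(h_x\phi_y)=\delta_{xy}$. If $y>x$, then $h_x\phi_y=\phi p$ with $\deg p\le L-2$, so $\cR(h_x\phi_y)=z\cR(p)=0$. Therefore
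\[
P^z_y(x;t)=\frac{-1}{b_x}\oint\frac{\phi_y(w)}{\phi_{x+1}(w)}\,\frac{\phi(w)}{\phi(w)-z}\,e^{-tw}\,dw .
\]

For $L=3$ and $(b_0,b_1,b_2)=(1,1,4)$ we have $\phi(w)-1=-w(w-3)^2/4$. So the Markov generator has a Jordan block of size two at $-3$. For every $n$, particle $1$ moves independently of the others, and so the generator with these rates is never diagonalizable.

\section{Two particle case}\label{sec:two}

Let $n=2$. When both particles are at $y$, we have $f_{(y,y+1)}-f_{(y,y)}=-q^{-1}b_y^{-1}w_2f_{(y,y)}$, because $T_1w_1=q^{-1}w_2$. Hence
\[
-e_1f_{(y,y)}=b_y\big(f_{(y+1,y)}-f_{(y,y)}\big)+qb_y\big(f_{(y,y+1)}-f_{(y,y)}\big),
\]
which reproduces the rates of the two particles. The operator $Z_1=\phi(w_1)\big(1+(1-q)w_2\partial_1\big)$ takes particle $1$ once around the ring. The Bethe equations are
\[
\phi(w_1)\frac{w_1-qw_2}{w_1-w_2}+\phi(w_2)\frac{w_2-qw_1}{w_2-w_1}=z_1+qz_2,\qquad \phi(w_1)\phi(w_2)=z_1z_2 .
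\]
For $L=2$, $b_0=b_1=1$ and $z=(1,1)$, they read $e_1^2-2e_1=(1+q)e_2$ and $(1-e_1+e_2)^2=1$. The solutions have $e_1=0,\ 1+q,\ 2,\ 3+q$, and these are the eigenvalues of $-H$.

For $L=2$ and any parameters, $E_1=0$ expresses $e_2$ as a polynomial in $e_1$. So multiplication by $e_1$ on $\cO$ has a cyclic vector. On the other hand, at $z=0$ the matrix $H$ is triangular, and the states $(1,0)$ and $(0,1)$ have the same diagonal entry and no transitions between them. For generic rates $H$ then has a two-dimensional eigenspace, and so it has no cyclic vector. Thus Theorem~\ref{thm:complete}(a) fails at $\zeta_1=\zeta_2=0$.

\section{$n$ particle case}\label{sec:n}

We first recall standard facts on Hecke algebras \cite[Chapters 3--5]{Mac03}. The operators $T_i$ and $\omega$ are $\Lambda$-linear and are invertible on rational functions. The $T_i$ satisfy the braid relations, $T_if=f$ if and only if $s_if=f$, and
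\begin{gather*}
(T_i-1)(T_i+q^{-1})=0,\qquad w_{i+1}=qT_iw_iT_i,\\
\omega T_i=T_{i+1}\omega\quad(i\le n-2),\qquad \omega^2T_{n-1}=T_1\omega^2 .
\end{gather*}
So the $qT_i$ and $\omega$ represent the extended affine Hecke algebra of $GL_n$. It follows that the $Z_i$ commute, that $Z_{i+1}=qT_iZ_iT_i$, and that $T_i$ commutes with every polynomial in $Z_1,\dots,Z_n$ that is symmetric in $Z_i$ and $Z_{i+1}$. Moreover
\begin{equation}\label{eq:U}
Z_1\cdots Z_k=q^{\binom k2}\omega^k\,(T_{n-k}^{-1}\cdots T_1^{-1})\cdots(T_{n-1}^{-1}\cdots T_k^{-1}).
\end{equation}
Let $T_u$ be the product along a reduced word for $u\in S_n$, and let $\ell(u)$ be its length. The conditions \eqref{eq:f} are consistent, with $f_{uX}=T_uf_X$ for weakly decreasing $X$. The symmetrizer $\cS=\sum_uq^{\ell(u)}T_u$ satisfies $\cS T_i=\cS$, $\cS1=[n]_q!$, and
\begin{equation}\label{eq:S}
\cS f=\sum_{\sigma\in S_n}\sigma\Big(f\prod_{i<j}\frac{w_i-qw_j}{w_i-w_j}\Big).
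\end{equation}

We write $\varepsilon_i$ for the $i$-th unit vector and $\gamma=\prod_k(-1/b_k)$ for the leading coefficient of $\phi$.

\begin{Lemma}\label{lem:gen}
For $X\in\Omega$,
\begin{equation}\label{eq:gen}
-e_1f_X=\sum_{i=1}^nb_{x_i}q^{m_i(X)}(f_{X+\varepsilon_i}-f_X).
\end{equation}
For $X\in\{0,\dots,L\}^n$ with $x_i=0$,
\begin{equation}\label{eq:wind}
Z_if_X=q^{i-1}f_{X+L\varepsilon_i}.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $X$ is weakly decreasing, and let $a=i-m_i(X)$ be the first index with $x_a=x_i$. Since $f_X$ is symmetric in $w_a,\dots,w_i$, we have $w_if_X=q^{i-a}T_{i-1}\cdots T_a(w_af_X)$. By \eqref{eq:newton} and \eqref{eq:f},
\[
-w_if_X=b_{x_i}q^{i-a}T_{i-1}\cdots T_a(f_{X+\varepsilon_a}-f_X)=b_{x_i}q^{m_i(X)}(f_{X+\varepsilon_i}-f_X).
\]
Summing over $i$ gives \eqref{eq:gen}. Next suppose that \eqref{eq:gen} holds for some $X$ with $x_j>x_{j+1}$. In each $X+\varepsilon_i$ the $j$-th entry is still at least the $(j+1)$-th, and $m_{s_j(i)}(s_jX)=m_i(X)$. So applying $T_j$ gives \eqref{eq:gen} for $s_jX$. All states are reached in this way.

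For \eqref{eq:wind}, let $\hat X$ be $X$ with $x_i$ deleted. By \eqref{eq:f},
\[
T_{n-1}^{-1}\cdots T_i^{-1}f_X=f_{(\hat X,0)}=f_{\hat X}(w_1,\dots,w_{n-1}).
\]
The operator $\omega$ maps this to $\phi(w_1)f_{\hat X}(w_2,\dots,w_n)=f_{(L,\hat X)}$. Finally $T_{i-1}\cdots T_1$ moves the entry $L$ to position $i$.
\end{proof}

\begin{Lemma}\label{lem:centre}
The operator $e_k(Z_1,\dots,Z_n)$ is multiplication by $D_k$.
\end{Lemma}

\begin{proof}
We work with rational functions. The operator $e_k(Z)$ commutes with the $T_i$, and hence with $\omega=Z_1T_1\cdots T_{n-1}$. For $i<n$ the relations above give
\[
\omega Z_i=q^{i-1}T_i\cdots T_2\,T_1^{-1}\omega\,T_{n-1}^{-1}\cdots T_{i+1}^{-1}\,\omega .
\]
Put $\omega'=w_1^{-1}\omega$. Using $w_1^{-1}T_1^{-1}=qT_1w_2^{-1}$ and $w_2^{-1}\omega=\omega w_1^{-1}$, we get $\omega'Z_i=Z_{i+1}\omega'$. The product $Z_1\cdots Z_n=q^{\binom n2}\prod_j\phi(w_j)$ commutes with $\omega'$, so also $\omega'Z_n=Z_1\omega'$. Therefore $e_k(Z)$ commutes with $\omega'$, then with $w_1=\omega\omega'^{-1}$, and then with every $w_i$. It is thus multiplication by $e_k(Z)1$.

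Let $1_I$ be the indicator vector of $I$. By \eqref{eq:wind},
\[
e_k(Z)1=q^{\binom k2}\sum_{|I|=k}q^{\iota(1_I)}f_{L1_I}=\frac{q^{\binom k2}}{[k]_q!\,[n-k]_q!}\,\cS\big(\phi(w_1)\cdots\phi(w_k)\big).
\]
This equals $D_k$ by \eqref{eq:S}.
\end{proof}

\begin{Lemma}\label{lem:adj}
For $h,f\in\cP$ we have $\langle h,Z_if\rangle=\langle Z_{n+1-i}h,f\rangle$.
\end{Lemma}

\begin{proof}
We have $\cA[g\,\partial_if]=\cA[f\,\partial_ig]$, since both sides equal $\frac12\cA[(w_i-w_{i+1})(\partial_ig)(\partial_if)]$. Hence $\cA[g\,T_if]=\cA[g'f]$, where
\[
g'=g+\partial_i\big((q^{-1}w_{i+1}-w_i)g\big)=-q^{-1}\big(g-(w_i-qw_{i+1})\partial_ig\big).
\]
After reversal of the variables, this says that the adjoint of $T_i$ for $\langle\cdot,\cdot\rangle$ is $-q^{-1}T_{n-i}^{-1}$. A cyclic relabelling of the variables shows that the adjoint of $\omega$ is $(-1)^{n-1}\omega$. So the adjoint of $Z_i$ is
\[
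q^{i-1}(-q)^{n-i}(-1)^{n-1}(-q)^{1-i}\,T_{n-i}\cdots T_1\,\omega\,T_{n-1}^{-1}\cdots T_{n+1-i}^{-1}=Z_{n+1-i}.\qedhere
\]
\end{proof}

Let $\lambda\in\Z_{\ge0}^n$ be weakly decreasing. We call a monomial \emph{lower than $\lambda$} if the decreasing rearrangement $\mu$ of its exponents satisfies $\mu\ne\lambda$ and $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. If the ratios $R_j/R_{j+1}$ and $R_n$ are all at least $R>1$, then such a monomial has modulus at most $|w^\lambda|/R$ on the contour of $\cR$. We abbreviate $1_{\{1,\dots,k\}}$ to $1^k$.

\begin{Lemma}\label{lem:res}
The algebra $\cO$ has the basis $e_1^{a_1}\cdots e_n^{a_n}$, $0\le a_k<L$. Its structure constants are polynomials in the $z_i$ and $b_x^{\pm1}$. We have
\begin{equation}\label{eq:res}
\cR(F)=\sum_w\Res_w\frac{F\,de_1\cdots de_n}{E_1\cdots E_n}.
\end{equation}
In particular $\cR$ vanishes on $\cI$. It also vanishes on polynomials of total degree less than $(L-1)\binom{n+1}2$ in the $w_j$.
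\end{Lemma}

\begin{proof}
The polynomial $D_k$ has degree at most $L$ in each variable and total degree at most $kL$. Setting $w_{k+1}=\dots=w_n=0$ in its top homogeneous part gives $q^{\binom k2}\gamma^k(w_1\cdots w_k)^L$. Therefore
\begin{equation}\label{eq:lead}
E_k=q^{\binom k2}\gamma^ke_k^L+(\text{monomials lower than }L1^k).
\end{equation}
The remainder is a combination of products $\prod_je_j^{\mu_j-\mu_{j+1}}$ with $w^\mu$ lower than $L1^k$, where $\mu_{n+1}=0$. So $e_k^L$ is the initial term of $E_k$ when $e_j$ has the weight $n+(n-1)+\dots+(n+1-j)$. These initial terms are pairwise coprime. Hence the $E_k$ form a Gr\"obner basis, which proves the first two statements.

For large $R$, the polydisc $\{|e_j|\le R_1\cdots R_j\text{ for all }j\}$ contains all Bethe roots. By \eqref{eq:lead}, $E_k$ has no zero on the face $|e_k|=R_1\cdots R_k$. The residue theorem for such a polydisc \cite{Tsikh} states that the right side of \eqref{eq:res} is the integral of the same form over the torus $\{|e_j|=R_1\cdots R_j\}$; see also \cite{CDS}. The map $w\mapsto(w_1,w_1w_2,\dots,w_1\cdots w_n)$ carries the contour of $\cR$ onto this torus and preserves the orientation. It is linearly homotopic to $w\mapsto(e_1,\dots,e_n)$ through points with $|e_j|=R_1\cdots R_j(1+O(1/R))$, where no $E_k$ vanishes. Since $de_1\cdots de_n=\Delta\,dw_1\cdots dw_n$, we obtain \eqref{eq:res}.

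For the last statement, multiply all radii by $s$ and let $s\to\infty$. The integral is then $O\big(s^{\deg F-(L-1)\binom{n+1}2}\big)$.
\end{proof}

\begin{Lemma}\label{lem:top}
Let $\kappa=(n-1,\dots,1,0)$. Then
\[
Z_1^{n-1}Z_2^{n-2}\cdots Z_{n-1}1=q^{\binom n3}\gamma^{\binom n2}w^{L\kappa}+(\text{monomials lower than }L\kappa).
\]
\end{Lemma}

\begin{proof}
Consider a monomial with exponents $a,a'$ in the positions $i,i+1$, and ignore monomials lower than its rearrangement. If $a=a'$, then $T_i^{-1}$ fixes it. If $a<a'$, then $T_i^{-1}$ exchanges the two exponents and multiplies by $q$. If $a>a'$, the result is the exchanged monomial plus $1-q$ times the original.

Apply \eqref{eq:U} to $w^\lambda$, with $\lambda$ weakly decreasing. The brackets carry $\lambda_k,\dots,\lambda_1$, in this order, to the last $k$ positions. The term in which every step is an exchange has coefficient $1$, and $\omega^k$ sends it to $\phi(w_1)\cdots\phi(w_k)w^\lambda$. Whenever a term with $1-q$ is chosen, the exponent being carried is replaced by a smaller one. So in every other term the last $k$ exponents sum to less than $\lambda_1+\dots+\lambda_k$, and $\omega^k$ sends such a term to monomials lower than $\lambda+L1^k$. Monomials lower than $\lambda$ are also sent to monomials lower than $\lambda+L1^k$. Thus
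\[
Z_1\cdots Z_k\,(w^\lambda+\text{lower})=q^{\binom k2}\gamma^kw^{\lambda+L1^k}+\text{lower}.
\]
Use this once for each $k=1,\dots,n-1$.
\end{proof}

Let $\delta_Y$ denote the unit row vector at $Y$, and write $0$ for the state $(0,\dots,0)$.

\begin{Lemma}\label{lem:cyclic}
Fix the rates. For $z$ in a nonempty Zariski open set, the vectors $\delta_0H^k$, $k\ge0$, span $\C^\Omega$.
\end{Lemma}

\begin{proof}
The condition is Zariski open. So it suffices to find one $z$ for which $H$ has simple spectrum and no right eigenvector vanishes at $0$. Put $z_i=(s\xi_i)^L$ with $\xi_i\neq0$, and $b=(b_0\cdots b_{L-1})^{1/L}$. Conjugation by the diagonal matrix with entries $\prod_i\prod_{k<x_i}(sb\xi_i/b_k)$ turns $H$ into $sb\,\Gamma$ plus a diagonal matrix independent of $s$, where
\[
\Gamma=\sum_{i=1}^n\xi_i\Gamma_i,\qquad (\Gamma_i\psi)(X)=q^{m_i(X)}\psi(X^{i,+}).
\]
Taking $s$ large, we see that the following claim is enough. For suitable $\xi$, the matrix $\Gamma$ has simple spectrum, and its eigenprojections are as close as we wish to the orthogonal projections onto the characters of $(\Z/L\Z)^n$.

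We prove the claim by induction. For $n=1$, $\Gamma_1$ is the cyclic shift. In general $\Gamma=\Gamma'\otimes1+\xi_n\Gamma_n$, where $\Gamma'$ is the matrix for the first $n-1$ particles. Choose $\Gamma'$ by induction, and let $\Pi$ be one of its eigenprojections. The compression of $\Gamma_n$ by $\Pi\otimes1$ is a weighted cyclic shift of $\C^L$. Its weights are $\tr(\Pi\,q^{\eta_x})$, where $\eta_x$ counts the first $n-1$ particles at $x$. They are all close to the average of $q^{\eta_x}$, which is $(1-(1-q)/L)^{n-1}>0$. So the compression has simple spectrum, and its eigenprojections are close to those of the cyclic shift. By first order perturbation theory \cite[Chapter II]{Kato}, for small $\xi_n\ne0$ each eigenvalue of $\Gamma'\otimes1$ splits into $L$ simple ones. As $\xi_n\to0$, their projections tend to those of the compression. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
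The second equality in \eqref{eq:main} is \eqref{eq:res}. Both sides of the first are entire in $z$, so we may assume that the $\zeta_i$ are distinct.

Regard the $Z_i$ for a moment as indeterminates. The ideal generated by the $e_k(Z)-e_k(\zeta)$ is the ideal of the $n!$ permutations of the point $\zeta$. The polynomial $\Theta$ vanishes at each of them except $\zeta$ itself. So $(Z_i-\zeta_i)\Theta$ lies in this ideal, and by Lemma~\ref{lem:centre} it maps $\cP$ into $\cI\cP$. Put $B(h,f)=\cR(\langle h,\Theta f\rangle)$. Lemmas~\ref{lem:adj} and~\ref{lem:res} give
\begin{equation}\label{eq:B}
B(h,Z_if)=B(Z_{n+1-i}h,f)=\zeta_iB(h,f),\qquad B(e_1h,f)=B(h,e_1f).
\end{equation}
Let $G=\cR(K)$, so that $G(Y,X)=B(h_X,f_Y)$.

\emph{Backward equation.} If $y_i=L-1$, then $f_{Y+\varepsilon_i}=q^{1-i}Z_if_{Y^{i,+}}$ by \eqref{eq:wind}. Inside $B$ the operator $q^{1-i}Z_i$ becomes $z_i$. Comparing \eqref{eq:gen} with \eqref{eq:H}, we get
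\begin{equation}\label{eq:back}
-\cR(e_1^{k+1}K)=H\,\cR(e_1^kK)\qquad(k\ge0).
\end{equation}
Hence $\cR(Ke^{-te_1})=e^{tH}G$.

\emph{Forward equation.} Let $m_i'(X)=\#\{j>i:x_j=x_i\}$. Lemma~\ref{lem:gen} for the reversed rates, together with \eqref{eq:B}, gives
\[
-B(e_1\bar f_{\bar X},f)=\sum_ib_{x_i}q^{m_i'(X)}\Big(\big(q^{2i-1-n}z_i\big)^{\mathbf1\{x_i=0\}}B\big(\bar f_{\overline{X^{i,-}}},f\big)-B(\bar f_{\bar X},f)\Big).
\]
We have $\sum_ib_{x_i}q^{m_i'(X)}=\sum_ib_{x_i}q^{m_i(X)}$. Counting the pairs that contain $i$, we also have
\begin{equation}\label{eq:iota}
\iota(X^{i,-})+m_i(X^{i,-})=\iota(X)+m_i'(X)+(2i-1-n)\mathbf1\{x_i=0\}.
\end{equation}
Indeed, for $x_i>0$ the difference $\iota(X)-\iota(X^{i,-})$ is $m_i(X^{i,-})-m_i'(X)$. For $x_i=0$ it is $(n-i-m_i'(X))-(i-1-m_i(X^{i,-}))$. With \eqref{eq:iota} and the normalization of $h_X$, the previous display becomes
\[
-B(e_1h_X,f)=\sum_{X'\in\Omega}B(h_{X'},f)H(X',X).
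\]
Thus $-\cR(e_1K)=GH$, and by \eqref{eq:back} we conclude that $GH=HG$.

\emph{Initial condition.} We compute the row $G(0,X)=\cR(\langle h_X,\Theta1\rangle)$. Each $Z_i$ raises the total degree by at most $L$. So $\langle h_X,\Theta1\rangle$ has degree at most $(L-1)\binom{n+1}2-\sum_ix_i$, and $G(0,X)=0$ for $X\ne0$ by Lemma~\ref{lem:res}.

For $X=0$, the same lemma lets us replace $h_0$ by its top part $q^{\binom n2}\gamma^ne_n^{L-1}$, and $\Theta$ by $Z_1^{n-1}\cdots Z_{n-1}$. By Lemma~\ref{lem:top} and \eqref{eq:lead}, the integrand is then
\[
\frac{q^{\binom n2+\binom n3}\gamma^{n+\binom n2}\,w^{L\kappa}(w_1\cdots w_n)^{L-1}}{q^{\binom{n+1}3}\gamma^{\binom{n+1}2}\,w^{L\kappa}(w_1\cdots w_n)^{L}}\big(1+O(1/R)\big)=\frac{1+O(1/R)}{w_1\cdots w_n}.
\]
Letting $R\to\infty$ gives $G(0,0)=1$.

So $\delta_0G=\delta_0$. Since $G$ commutes with $H$, it follows that $\delta_0H^kG=\delta_0H^k$ for all $k$. By Lemma~\ref{lem:cyclic}, $G$ is the identity for generic $z$, and therefore for all $z$.
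\end{proof}

\section{Proof of Theorem~\ref{thm:complete} and Corollary~\ref{cor:species}}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
(a) Consider the $\Lambda$-module
\[
M_\zeta=\cP\Big/\sum_i(Z_i-\zeta_i)\cP .
\]
By Lemma~\ref{lem:centre} it is an $\cO$-module. Since $\cP$ is free of rank $n!$ over $\Lambda$, the space $\cP/\cI\cP$ has dimension $n!L^n$. On this space $e_k(Z)=e_k(\zeta)$ for all $k$, and the $\zeta_i$ are distinct. So it is the direct sum of the joint eigenspaces of the $Z_i$, with the permutations $\sigma\zeta$ as eigenvalues. The eigenspace of $\sigma\zeta$ is isomorphic to $M_{\sigma\zeta}$. The projection onto the eigenspace of $\zeta$ is $\Theta/\prod_{i<j}(\zeta_i-\zeta_j)$.

By \eqref{eq:B}, the functionals $B(h_X,\cdot)$ are defined on $M_\zeta$, and they are dual to the $f_Y$ because $G$ is the identity. So $\dim M_\zeta\ge L^n$. This applies equally to each $\sigma\zeta$, and a comparison of dimensions shows that the $f_Y$, $Y\in\Omega$, form a basis of $M_\zeta$. In $M_\zeta$ we therefore have
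\[
Ff_Y=\sum_X\varrho(F)(Y,X)f_X\qquad(F\in\cO).
\]
Thus $\varrho$ is a representation, and $\varrho(e_1)=-H$ by \eqref{eq:back}.

Let $\mathfrak m_w\subset\Lambda$ be the maximal ideal of a Bethe root $w$. The dimension of $M_\zeta/\mathfrak m_wM_\zeta$ is the trace of the projection $\Theta/\prod_{i<j}(\zeta_i-\zeta_j)$ on $\cP/\mathfrak m_w\cP$. This trace is an integer that depends continuously on $(w,z)$. For generic $z$ it is at most $1$, because $f_0$ generates $M_\zeta$ by Lemma~\ref{lem:cyclic}. The Bethe roots depend continuously on $z$ by Lemma~\ref{lem:res}, so the trace is at most $1$ whenever the $\zeta_i$ are distinct. By Nakayama's lemma, $M_\zeta$ is a cyclic $\cO$-module. It has the same dimension as $\cO$, so it is isomorphic to $\cO$.

(b) By local duality \cite[Chapter 5]{GH}, the form $(F,F')\mapsto\cR(FF')$ is nondegenerate on $\cO$. So there is a unique $v\in\cO$ with $\cR(vF)=F(w)$ for all $F$, and $v$ spans the annihilator of $\mathfrak m_w$. Then $\varrho(v)=K(w)$. Multiplication by $v$ on $\cO$ has image $\C v$ and kernel $\mathfrak m_w\cO$, so it has rank one. The space $\C v$ is the joint eigenspace in $\cO$ with eigenvalues $F(w)$. The functionals vanishing on $\mathfrak m_w\cO$ form the corresponding eigenspace in the dual. Now (b) follows from (a).

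(c) The roots are all simple exactly when the trace form of $\cO$ is nondegenerate. Its determinant is a Laurent polynomial in the rates. So it suffices to find, for any distinct $\zeta_i$, one choice of rates with $L^n$ distinct roots. We use induction on $L$, for all $n\geq 0$ at once. For $L=1$ there is one root.

Write the Bethe equations as
\[
\chi(\lambda):=\sum_{k=0}^n(-1)^kD_k\lambda^{n-k}=\prod_{i=1}^n(\lambda-\zeta_i),\qquad D_0=1 .
\]
Let $L\ge2$ and $b_{L-1}=1/\epsilon$, so that $\phi(u)=(1-\epsilon u)\phi_{L-1}(u)$. By induction we can fix $b_0,\dots,b_{L-2}$ with the following property. For each $k$ and each set $S$ of $k$ labels, the system with $L-1$ sites, $n-k$ particles and parameters $(q^{-k}\zeta_i)_{i\notin S}$ has only simple roots. Write $\tilde\chi$ for its polynomial.

Fix $0\le k\le n$. We look for roots with $w_a=v_a/\epsilon$ for $a\le k$, where
\[
v_1=1+\epsilon^{(L-1)k}d_1,\qquad v_a=qv_{a-1}+\epsilon^{(L-1)(k+1-a)}d_a\quad(2\le a\le k).
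\]
The unknowns are $d_1,\dots,d_k$ and the elementary symmetric functions of $w'=(w_{k+1},\dots,w_n)$. In \eqref{eq:D} write $I=I_1\cup I_2$, with $I_1=I\cap\{1,\dots,k\}$ and $I_2=I\setminus I_1$.

Each $a\in I_1$ contributes a factor $\phi_{L-1}(v_a/\epsilon)$ of order $\epsilon^{-(L-1)}$. Each maximal run $\{a,\dots,a'\}$ of consecutive integers in $I_1$ contributes one small factor, which is $1-v_1$ if $a=1$ and $v_a-qv_{a-1}$ otherwise. The other factors in $v$ alone have finite nonzero limits, since $v_a\to q^{a-1}$. So the run contributes $\epsilon^{(L-1)(k-a')}d_a$ times a function that is holomorphic and nonzero at $\epsilon=0$. For fixed $I_1$, the sum over $I_2$ is symmetric in $w'$ and has no poles on the diagonals. Hence $\chi$ is holomorphic in $\epsilon$ and the unknowns near $\epsilon=0$. At $\epsilon=0$ only $I_1=\varnothing$ and the sets $I_1=\{a,\dots,k\}$ survive.

The factors that link $w'$ with the first $k$ variables tend to $q^{|I_2|(k-|I_1|)}$. The prefactor $q^{\binom{|I|}2}$ supplies a further $q^{|I_1||I_2|}$. Therefore
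\[
\chi(\lambda)\big|_{\epsilon=0}=\Big(\lambda^k+\sum_{a=1}^kc_ad_a\lambda^{a-1}\Big)\,q^{k(n-k)}\,\tilde\chi(q^{-k}\lambda),
\]
with nonzero constants $c_a$. The limiting equations are solved by choosing the $k$ numbers $\zeta_i$, $i\in S$, as the zeros of the first factor, and letting $w'$ solve the smaller system. Near a pair of coprime monic polynomials, multiplication is a local biholomorphism. So these $\binom nk(L-1)^{n-k}$ solutions are nondegenerate, and they persist for small $\epsilon>0$. Different values of $k$ give different roots, since $k$ is the number of entries that tend to infinity. Altogether we obtain $\sum_k\binom nk(L-1)^{n-k}=L^n$ distinct roots.

When all roots are simple, $K(w)/J(w)$ is the image under $\varrho$ of the unit of $\cO_w$. By (a) it is a projection of rank one, and so its trace is $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:species}]
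The first statement holds because forgetting the labels within species respects the rates and the weights $z_i$. Identify row vectors with $M_\zeta$ by $\delta_Y\mapsto f_Y$. The kernel of the forgetful map is spanned by the $f_Y-f_{s_jY}$, where $j$ and $j+1$ belong to one species. By \eqref{eq:f} and the quadratic relation, it is also spanned by the $(T_j-1)f_Y$ for these $j$. We show that it is a submodule.

For such $j$ we have $\zeta_{j+1}=q\zeta_j$. So $Z_{j+1}=qT_jZ_jT_j$ gives
\[
(T_j-1)(Z_j-\zeta_{j+1})=(Z_{j+1}-\zeta_{j+1})(T_j-1+q^{-1})-(Z_j-\zeta_j).
\]
Moreover $T_j$ commutes with $Z_j+Z_{j+1}$ and with the remaining $Z_i$. Hence $T_j-1$ induces a $\Lambda$-linear map $M_{s_j\zeta}\to M_\zeta$. The $f_Y$ span $M_{s_j\zeta}$, so the span of the $(T_j-1)f_Y$ is the image of this map. The kernel is therefore a submodule of $M_\zeta\cong\cO$, that is, an ideal. The last statement follows from Theorem~\ref{thm:complete}(c).
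\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

In this section $H$ is the generator on $\W$, and $\cI'=\cS(\omega-z)\cP$, which is an ideal of $\Lambda$. For $g\in\cP$, group the terms of \eqref{eq:S} according to the variable that occupies the last argument of $g$. This gives
\begin{equation}\label{eq:ideal}
\cS(\omega-z)g=\sum_{j=1}^n\frac{g_j\,\beta_j}{\prod_{i\ne j}(w_j-w_i)}
\end{equation}
with polynomials $g_j$. For $g=w_n^k$ we have $g_j=[n-1]_q!\,w_j^k$, so $r_k\in\cI'$. Define
\[
\cR'(F)=\frac1{n!}\oint\cdots\oint F\,\frac{\prod_{i\ne j}(w_i-w_j)}{\beta_1\cdots\beta_n}\,dw_1\cdots dw_n
\]
on circles of a large radius $R$. We have $\beta_i\ne0$ when $|w_i|=R$ and all $|w_l|\le R$. So the $j$-th term of \eqref{eq:ideal} gives an integrand that is holomorphic in the disc $|w_j|\le R$. Hence $\cR'$ vanishes on $\cI'$. Letting $R\to\infty$ shows that it also vanishes on polynomials of degree less than $n(L-1)$.

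\emph{Backward and forward equations.} We have $\Phi_Y=\cS f_Y$, and $\cS f_Y$ does not depend on the order of the entries of $Y$. Also $\cS f_{(L,\hat Y)}=\cS\omega f_{(\hat Y,0)}\equiv z\,\cS f_{(\hat Y,0)}$ modulo $\cI'$. So applying $\cS$ to \eqref{eq:gen} gives
\begin{equation}\label{eq:sback}
-e_1\Phi_Y\equiv\sum_{X\in\W}H(Y,X)\Phi_X\pmod{\cI'}.
\end{equation}
Put $\mu(X)=W(X)^{-1}\prod_k(-1/b_{x_k})$ and $h'_X=\mu(X)\bar\Phi_{\bar X}$. The quantity $\mu(X)b_x[\eta_x(X)]_q$ depends only on the configuration left after deleting one particle at $x$. Therefore \eqref{eq:sback} for the reversed rates becomes $-e_1h'_X\equiv\sum_{X'}h'_{X'}H(X',X)$. It follows that the matrix $G'(Y,X)=\cR'(\Phi_Yh'_X)$ commutes with $H$, and that \eqref{eq:single} is the $(Y,X)$ entry of $e^{tH}G'$.

\emph{Initial condition.} We have $\Phi_0=[n]_q!$, so $G'(0,X)=0$ for $X\ne0$ by the degree bound. For $X=0$ let $R\to\infty$, and use $[n]_q!=\cS1$ with \eqref{eq:S}. This gives
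\[
G'(0,0)=\frac{[n]_q!}{n!}\oint\cdots\oint\prod_{i\ne j}\frac{w_i-w_j}{w_i-qw_j}\prod_j\frac{dw_j}{w_j}
=\oint\cdots\oint\prod_{i<j}\frac{w_j-w_i}{w_j-qw_i}\prod_j\frac{dw_j}{w_j}=1,
\]
where in the last step we take the residues at $w_1=0,w_2=0,\dots$ in turn.

Now take $z=0$. Choose the rates so that the numbers $q^jb_x$ with $0\le j<n$ are distinct, and so are the numbers $\sum_xb_x[\eta_x(X)]_q$ with $X\in\W$. For each $X$, let $w$ consist of the $q^jb_x$ with $0\le j<\eta_x(X)$. All $\beta_j$ vanish at $w$, so $\cI'$ vanishes at $w$ by \eqref{eq:ideal}. By \eqref{eq:sback}, $Y\mapsto\Phi_Y(w)$ is an eigenvector with eigenvalue $-\sum_xb_x[\eta_x(X)]_q$, and it is nonzero at $Y=0$. Thus $\delta_0$ is a cyclic vector for $H$, here and on a neighbourhood in the space of rates and $z$. On this neighbourhood $G'$ is the identity, as in Section~\ref{sec:n}. By analyticity it is the identity everywhere, which proves \eqref{eq:single}.

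\emph{Completeness.} Since $G'$ is the identity, the $\Phi_X$ are linearly independent modulo $\cI'$. The polynomial $r_k$ has degree $L+k$. By partial fractions, its top part is $\gamma c_{L+k}/(1-q)$, where
\[
\sum_{m\ge0}c_mu^m=\prod_{j=1}^n\frac{1-qw_ju}{1-w_ju}.
\]
Suppose that $c_L=\dots=c_{L+n-1}=0$. The $c_m$ with $m>n$ satisfy a linear recurrence of order $n$, so all later $c_m$ vanish and the product is a polynomial. This forces all $w_j=0$, since otherwise a $w_j$ of largest modulus gives a pole. So the top parts have no common zero but the origin, and the weighted B\'ezout theorem gives
\[
\dim\Lambda/(r_0,\dots,r_{n-1})\le\frac{L(L+1)\cdots(L+n-1)}{n!}=|\W| .
\]
Hence $\cI'=(r_0,\dots,r_{n-1})$ and the $\Phi_X$ form a basis of the quotient. By \eqref{eq:sback}, multiplication by $-e_1$ is $H$ in this basis.

\emph{The line.} At $z=0$ we have $\prod_j\beta_j=\prod_j\phi(w_j)\prod_{i\ne j}(w_i-qw_j)$. By symmetry we may replace $\Phi_Y/n!$ in \eqref{eq:single} by the term of $\Phi_Y$ with $\sigma=\mathrm{id}$. Since $\bar\phi_{L-1-x}=\phi/\phi_{x+1}$, formula \eqref{eq:single} becomes
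\[
\mu(X)\sum_{\sigma\in S_n}\oint\cdots\oint A_\sigma\prod_{j=1}^n\frac{\phi_{y_{\sigma(j)}}(w_{\sigma(j)})}{\phi_{x_j+1}(w_{\sigma(j)})}\,e^{-tw_j}\,dw_j,
\]
where
\[
A_\sigma=\prod_{i<j}\frac{w_j-w_i}{w_j-qw_i}\cdot\frac{w_{\sigma(j)}-qw_{\sigma(i)}}{w_{\sigma(j)}-w_{\sigma(i)}}
=\prod_{\substack{i<j\\ \sigma^{-1}(i)>\sigma^{-1}(j)}}\Big(-\frac{qw_j-w_i}{qw_i-w_j}\Big).
\]
This is \cite[Theorem~1.1]{WW}. \qed

\end{document}
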